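# Rational Tamari lattices in types B and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas showed that flips make the centrally symmetric triangulations of a $(2n+2)$-gon into a lattice. Ceballos, Padrol and Sarmiento placed this lattice in a family of cyclic Tamari posets with $\binom{n+m}{n}$ elements, and observed that these need not be lattices. We determine exactly which of them are. The lattices include one for every Fuss–Catalan and rational Catalan number of type $B$. We show that they are trim and congruence uniform, and we find the homotopy type of every interval. We also construct a rational extension of a Tamari lattice of type $D$.

## Introduction

The type $B_n$ Tamari lattice $T_n^B$ is an order on the centrally symmetric triangulations of a $(2n+2)$-gon, whose covering relations are flips. Thomas [Th1] and, independently, Reading [Re1] proved that it is a lattice. Thomas also showed that it has a maximal chain of left modular elements, and that each open interval is contractible or homotopy equivalent to a sphere. The purpose of this paper is to extend these results beyond the Catalan case.

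In type $A$ such an extension is well established. The $m$-Tamari lattices [BPR] and the $\nu$-Tamari lattices [PRV] cover the Fuss–Catalan and rational Catalan numbers. Ceballos, Padrol and Sarmiento [CPS] described their elements as noncrossing bipartite trees. By drawing the trees on a cylinder, they obtained type $B$ analogues, the *cyclic $(I,\bar J)$-Tamari posets*. We index these by sequences $\mu=(\mu_0,\dots,\mu_n)$ of non-negative integers with sum $m+1$, and write them $T^B_\mu$. The sequence $(1,\dots,1)$ gives $T^B_n$. Examples in [CPS] show that $T^B_\mu$ is not a lattice in general, and that it need not be an interval in a larger type $B$ Tamari lattice.

Our main result, Theorem 1, settles the lattice question for the whole family. For $n\ge2$ and $m\ge 1$, **the poset $T^B_\mu$ is a lattice if and only if every zero of $\mu$ precedes every positive entry.** In all other cases it lacks a least or a greatest element. In particular, $\mu=(k,\dots,k,1)$ gives a lattice with the Fuss–Catalan number $\binom{(k+1)n}{n}$ of elements. More generally, $\binom{n+m}{n}$ is the rational Catalan number of type $B_n$ with parameter $2m+1$, and every $m$ occurs.

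All of these lattices have a maximal chain of left modular elements. In fact they are trim and congruence uniform (Theorem 2). We also determine exactly which intervals are spherical (Theorem 3).

Other extensions of $T_n^B$ are known. Reading's Cambrian lattices [Re1] vary the Coxeter group and the Coxeter element. Fang, Mühle and Novelli [FMN] treat parabolic quotients. Stump, Thomas and Williams [STW] construct Fuss–Cambrian lattices from Artin monoids, and discuss conjectural rational versions. Already in type $A$, their lattices differ from the $m$-Tamari lattices. The lattices here have Hasse diagrams dual to triangulations of polytopes, as do the $\nu$-Tamari lattices and the framing lattices of [BC].

Our proof cuts $T^B_\mu$ into cells, to which Thomas's theorem applies, and uses an edge labelling to pass from the cells to the whole poset. In the last section, a different construction gives lattices counted by the rational Catalan numbers of type $D$. There we prove the lattice property but not the analogues of Theorems 2 and 3. We do not treat the exceptional types.

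## Cyclic trees

Fix $n,m\geq1$ and $\mu$ as above, and let $\ell=n+m+2$. Colour $0,1,\dots,\ell-1$ black and white according to the word
$$\bullet\circ^{\mu_0}\bullet\circ^{\mu_1}\cdots\bullet\circ^{\mu_n},$$
and extend the colouring periodically to $\mathbb Z$. A *vertex* is a residue class modulo $\ell$, and $\bar x\in[0,\ell-1]$ is the residue of $x$. Place a *cut* just to the left of each multiple of $\ell$. The point following a cut is always black.

An *arc* is a pair $(w,b)$ with $w$ white, $b$ black and $w<b<w+\ell$, taken up to translation by $\ell$. Its *row* is $\bar b$. It contains at most one cut. Two arcs *cross* if they have representatives $(w,b)$ and $(w',b')$ with $w<w'<b<b'$. Crossing arcs have no vertex in common. A *tree* is a maximal noncrossing set of arcs.

The arcs are the edges of the complete bipartite graph on the vertices, so they index the vertices of the product of simplices $\Delta_n\times\Delta_m$.

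**Proposition 1 [CPS].** *Every tree is a spanning tree of this complete bipartite graph. The trees are the maximal simplices of a triangulation of $\Delta_n\times\Delta_m$.*

Thus there are $\binom{n+m}{n}$ trees, each with $n+m+1$ arcs. A *flip* passes from one tree to another by replacing a single arc. By Proposition 1, any two trees are connected by flips. The old and new arcs cross, so their rows differ. We call the flip *upward* if the row decreases. The upward flips generate the poset $T^B_\mu$. This is the order of [CPS], with the circle read in the opposite direction.

For $\mu=(1,\dots,1)$, merge each black point with the white point following it. The arcs become the symmetric pairs of chords and sides of a $(2n+2)$-gon, and the upward flips become the covering relations of $T^B_n$; see [CPS].

Call $\mu$ *admissible* if $\mu_j>0$ implies $\mu_{j+1}>0$ for $0\le j<n$.

**Theorem 1.** *Let $n\ge2$ and $m\ge1$. The following are equivalent:*

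(i) *$T^B_\mu$ is a lattice.*

(ii) *$T^B_\mu$ has a least and a greatest element.*

(iii) *$\mu$ is admissible.*

*When they hold, the covering relations of $T^B_\mu$ are exactly the upward flips.*

Clearly (i) implies (ii). We show in this section that (ii) implies (iii). The remaining assertions take the next two sections.

A *covering forest* is a noncrossing set $F$ of arcs which meets every vertex. Its *cell* $\mathcal C(F)$ is the set of trees containing $F$, together with the upward flips between them. The *dimension* of the cell is $n+m+1-|F|$.

Regard all translates of the arcs of $F$ as intervals of $\mathbb Z$. Any two are nested or disjoint. The *children* of an arc are the maximal arcs properly inside it, and it is their *parent*. The children cover every point strictly inside the parent. A child is *free* if it shares no endpoint with its parent.

**Lemma 1.** *Every cell is a product of factors of the following two kinds.*

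(a) *Each arc $(w_0,b_{r+1})$ of $F$, with free children $(w_1,b_1),\dots,(w_r,b_r)$ from left to right, contributes the triangulations of an $(r+3)$-gon. The chords are the arcs $(w_i,b_j)$ with $0\le i<j\le r+1$ and $(i,j)\ne(0,r+1)$.*

(b) *Let $(w_i,b_i)$, $i\in\mathbb Z$, be the maximal arcs from left to right, with $r+1$ of them in each period. They contribute the centrally symmetric triangulations of a $(2r+2)$-gon. The symmetric pairs of chords are the arcs $(w_i,b_j)$ with $i<j\le i+r$.*

*In both cases $w_{i+1}=b_i+1$ for consecutive arcs $(w_i,b_i)$ and $(w_{i+1},b_{i+1})$.*

*Proof.* Let $g\notin F$ be an arc crossing no arc of $F$. Suppose first that $g$ lies inside an arc of $F$, and let $e$ be the smallest such arc. Each child of $e$ is inside $g$ or disjoint from it. So $g$ begins at the left end of $e$ or of a child, and ends at the right end of $e$ or of a child. As $g\notin F$, this leaves exactly the arcs in (a). If $g$ lies inside no arc of $F$, the same reasoning applies to the maximal arcs, which tile $\mathbb Z$, and gives (b).

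Arcs from different lists do not cross. Within a list, representatives $(w_i,b_j)$ and $(w_{i'},b_{j'})$ with $i\le i'$ interleave exactly when $i<i'\le j<j'$. So sending $(w_i,b_j)$ to the chord from $i$ to $j+1$ identifies the crossing relations. $\square$

In a tree, every $r$ is zero. So each child shares an endpoint with its parent, and there is one maximal arc, the *root*. The root has the form $R_b=(b+1-\ell,b)$.

The arcs common to two trees related by a flip form a covering forest. Hence an arc can be flipped exactly when neither of its ends is a leaf. By Lemma 1, there are two kinds of flip.

* An *inner flip* has a *quadruple* $w<w'<b<b'$. In the common forest, $(w',b)$ is the only free child of $(w,b')$. The flip exchanges $(w,b)$ and $(w',b')$.
* An *outer flip* replaces the root $R_b$ by $R_c$, where $c$ is the black end of the child at the white end of $R_b$.

**Lemma 2.** *If $n\ge2$ and $\mu$ is not admissible, then $T^B_\mu$ has two maximal elements or two minimal elements.*

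*Proof.* For each black $b$, choose a tree $\Phi_b$ containing all $m+1$ arcs ending at $b$. Its other black vertices are leaves. So these trees are distinct for distinct vertices, and only arcs ending at $b$ can be flipped in $\Phi_b$. In particular, $\Phi_0$ is maximal.

Suppose first that $\mu_n>0$. Then there is a black $b\in[0,\ell-1]$, outside the initial run of black points, with $b-1$ black and $b+1$ white. Let $\mathcal X$ be the set of trees in which $R_b$ is the only arc at $b$. It is non-empty, since $\Phi_{b-1}$ can be chosen to contain $R_b$.

In a tree of $\mathcal X$ the root cannot be flipped. A second arc at $b$ can be created only by flipping the child of $R_b$, which ends at $b-1$, and this flip is downward. Hence $\mathcal X$ contains a maximal element of $T^B_\mu$. This element is not $\Phi_0$, because the longest arc of row $0$ crosses $R_b$.

Now suppose that $\mu_n=0$. Then $\ell-1$ is black and $\Phi_{\ell-1}$ is minimal. Let $b$ be the last black point of $[0,\ell-1]$ which is followed by a white point, so $b<\ell-1$. A flip of $(w,b)$ in $\Phi_b$ creates an arc of row $\bar c$, where $(w,c)$ is the child of $(w,b)$ at $w$. The point $c+1$ is white or equals $b$. If $b>0$, it follows that $\bar c<b$, so $\Phi_b$ is a second minimal element.

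If $b=0$, the word is $\bullet\circ^{m+1}\bullet^n$. The only flip in $\Phi_{m+2}$ replaces $(1,m+2)$ by $(2,m+3)$. It is downward since $n\geq2$, so $\Phi_{m+2}$ is a second maximal element. $\square$

## Labelling the flips

Our labels are the arcs, together with a symbol $*_w$ for each white vertex $w$. The row of $*_w$ is the residue of the last black point before $w$. Order the labels by decreasing row. Within a row, put the arcs first, by increasing length, and then the symbols, by increasing $\bar w$.

In the quadruple of an inner flip, either $w'-1$ is black and $(w,w'-1)$ is a child of $(w,b')$ in the common forest, or $w'-1=w$. Define $\langle w,w'\rangle$ to be $(w,w'-1)$ in the first case and $*_w$ in the second. In both cases, its row is the residue of the last black point before $w'$.

We label the upward flips as follows. A downward flip has the label of its reverse.

| Type | Position of the cut | Upward flip | Label |
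|---|---|---|---|
| I | none between $w'$ and $b'$ | $(w',b')\to(w,b)$ | $(w',b)$ |
| II | between $w'$ and $b$ | $(w',b')\to(w,b)$ | $(w,b)$ |
| III | between $b$ and $b'$ | $(w,b)\to(w',b')$ | $\langle w,w'\rangle$ |
| outer | | $R_b\to R_c$, where $\bar c<\bar b$ | $R_c$ |

The next two lemmas hold for every $\mu$.

**Lemma 3.** *The flips at a tree $T$, upward and downward together, have distinct labels.*

*Proof.* We recover the flip from $T$ and the label.

If the label is an arc $g$ containing a cut, the flip is outer or of type II. It removes $g$ if $g\in T$, and inserts $g$ otherwise.

If the label is an arc $g$ containing no cut, the flip has type I or III, and $g\in T$. Let $g'$ be the parent of $g$ in $T$. If $T$ is the upper tree of a type III flip, then $g'$ has the same white end as $g$ and contains a cut, and the flipped arc is the other child of $g'$. In the three other cases, $g'$ does not have both of these properties, and the flipped arc is $g'$.

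If the label is $*_w$, then $w$ and $w+1$ have a common neighbour $c$ in $T$. It is unique, since $T$ has no cycle. The flipped arc is $(w,c)$ if this arc contains no cut, and $(w+1,c)$ otherwise. $\square$

We call a two-dimensional cell a *polygon*.

**Lemma 4.** *Each polygon consists of two directed paths from a bottom tree to a top tree. Along one of them, the* long side, *the labels $\lambda_1,\dots,\lambda_k$ strictly increase. The other, the* short side, *has two edges, labelled $\lambda_k$ and then $\lambda_1$.*

*Proof.* By Lemma 1, a polygon is a square, a pentagon or a hexagon. Opposite edges of a square exchange the same arcs, so they have the same direction and label. Lemma 3 finishes this case.

A pentagon comes from points $w_0<w_1<b_1<w_2<b_2<b_3$ with $w_2=b_1+1$. Its arcs are
$$A=(w_0,b_1),\quad B=(w_0,b_2),\quad C=(w_1,b_2),\quad D=(w_1,b_3),\quad E=(w_2,b_3).$$
Around the cycle $AB,BC,CD,DE,EA,AB$, the flips have quadruples
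$$w_0w_1b_1b_2,\quad w_0w_1b_2b_3,\quad w_1w_2b_2b_3,\quad w_0w_1b_1b_3,\quad w_0w_2b_2b_3.$$
No cut lies between $b_1$ and $w_2$, so there are four cases.

| Position of the cut | Long side | Its labels |
|---|---|---|
| none between $w_1$ and $b_3$ | $DE,CD,BC,AB$ | $(w_2,b_2),\ (w_1,b_2),\ (w_1,b_1)$ |
| between $w_1$ and $b_1$ | $DE,CD,BC,AB$ | $(w_2,b_2),\ (w_0,b_2),\ (w_0,b_1)$ |
| between $w_2$ and $b_2$ | $EA,DE,CD,BC$ | $\langle w_0,w_1\rangle,\ (w_1,b_2),\ (w_0,b_2)$ |
| between $b_2$ and $b_3$ | $BC,AB,EA,DE$ | $(w_1,b_1),\ (w_0,b_1),\ \langle w_0,w_1\rangle$ |

In each case the remaining two flips form a short side with the required labels. In the last case we use $\langle w_i,w_2\rangle=(w_i,b_1)$ for $i=0,1$.

In the third case, $b_3-\ell$ is a black point before $w_1$ and in the same period. So $\langle w_0,w_1\rangle$ has row at least $\bar b_3>\bar b_2$. In the fourth case its row is less than $\bar b_1$. Thus all four sequences increase.

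A hexagon comes from three maximal arcs, which we number so that $w_1<0\le b_1<b_2<b_3<\ell$. Put $X=(w_2,b_3)$, $Y=(w_1,b_2)$ and $Z=(w_3-\ell,b_1)$. The long side is
$$R_{b_3}X,\quad R_{b_3}Y,\quad R_{b_2}Y,\quad R_{b_2}Z,\quad R_{b_1}Z,$$
with increasing labels $(w_2,b_2),R_{b_2},Z,R_{b_1}$. The short side passes through $R_{b_1}X$. Its labels are $R_{b_1}$ and $\langle w_2,w_3\rangle=(w_2,b_2)$. $\square$

We say that a set of flips at $T$ *spans* the cell $\mathcal C(F)$ if deleting all the flipped arcs from $T$ leaves the covering forest $F$. The next lemma is where admissibility enters.

**Lemma 5.** *Let $\mu$ be admissible.*

(a) *Every set of upward flips at a tree spans a cell. So does every set of downward flips.*

(b) *If $S\to T\to U$ are upward flips with decreasing labels, they form the short side of a polygon.*

*Proof.* Consider a vertex all of whose arcs in $T$ can be flipped. It has degree at least two. We claim that one of its arcs flips upward and another downward. We claim further that, if the degree is two, the downward flip has the smaller label.

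The first claim gives (a). By the second, the two flips in (b) span a polygon, and Lemma 4 shows that they form its short side.

Suppose that the vertex is a white point $w$. Let $(w,b)$ and $(w,b')$, with $b<b'$, be its two longest arcs. The first flips to row $\bar b'$ and the second to row $\bar b$, so the directions are opposite. If the degree is two, the first flip has quadruple $(w,w+1,b,b')$. The second is outer or has a quadruple $(v,w,b,b')$.

* If no cut lies between $w$ and $b'$, the downward label is $(w+1,b)$. The upward label is $(w,b)$ or $R_b$.
* If a cut lies between $w+1$ and $b$, the downward label is $(w,b)$. The upward label is $(v,b)$ or $R_b$.
* If a cut lies between $b$ and $b'$, the upward label is $*_w$. The downward label is $(v,w-1)$, $*_{w-1}$ or $R_{w-1}$.

In each case the two labels are in the same row, and the downward one comes first.

Suppose now that the vertex is a black point $b\in[0,\ell-1]$. Then $b-1$ is black, since otherwise $(b-1,b)$ would cross no arc and could not be flipped. By admissibility, $b\geq1$ and all of $0,\dots,b$ are black. The shortest arc at $b$ therefore flips upward by a type II flip, with label in row $b-1$.

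The longest arc at $b$ flips downward, with label in row $b$. Indeed, if this flip is inner, it has type II. If it is outer, then $b$ ends the initial black run, so every other possible root has a larger row. This proves both claims. $\square$

## The lattice property

We use two standard facts.

* Newman's lemma [New]: suppose that in a finite, connected, acyclic directed graph, any two edges leaving a common vertex extend to paths with a common end. Then the graph has a unique sink.
* [BEZ, Lemma 2.1]: a finite bounded poset is a lattice if any two elements covering a common element have a join.

**Lemma 6.** *Every cell is the Hasse diagram of a lattice. In that lattice, the join of two upper covers of an element is the top of the polygon which they span.*

*Proof.* For the first assertion, consider the factors in Lemma 1. The residues of the points $b_j$ increase cyclically. So a factor of kind (b), oriented by rows, is the Hasse diagram of $T^B_r$. This is a lattice by [Th1, Theorem 1].

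A factor of kind (a) is isomorphic to the subgraph of the Hasse diagram of $T^B_{r+1}$ on the triangulations containing a fixed diameter. Here the diameter is chosen so that the rows have the same relative order as $\bar b_1,\dots,\bar b_{r+1}$. The row of the diameter never increases under upward flips, so this set of triangulations is order-convex. It is connected, so by Lemma 4 and Newman's lemma it has one source and one sink. It is therefore an interval, and hence a lattice.

For the second assertion, let $U$ and $V$ be the upper covers, with $V$ on the short side. Then $U\vee V$ is strictly above $V$ and at most the top of the polygon, which covers $V$. $\square$

From now on, $\mu$ is admissible. A *path* is a sequence of upward flips. A *move* replaces one side of a polygon in a path by the other side.

**Lemma 7.** *Let $S\le T$.*

(a) *Exactly one path from $S$ to $T$ has increasing labels, and it is lexicographically first. Every path from $S$ to $T$ can be turned into it by replacing short sides with long sides.*

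(b) *Every upward flip is a covering relation, and every cell is an interval of $T^B_\mu$.*

*Proof.* Consecutive labels are distinct by Lemma 3. By Lemma 5(b), a descent in a path can be replaced by a long side. This makes the sequence of labels lexicographically smaller. So repeated replacement ends in an increasing path.

Suppose there were two increasing paths. We may assume that their first edges differ, with labels $\lambda<\lambda'$. If a tree has upward flips labelled $\lambda$ and $\kappa>\lambda$, then by Lemmas 5(a) and 4 the tree reached by $\kappa$ again has an upward flip labelled $\lambda$. Following the second path, we find that $T$ has an upward flip labelled $\lambda$.

Now go backwards along the first path. Its labels after the first exceed $\lambda$. So Lemma 5(b) carries an upward flip labelled $\lambda$ back to its second tree. That tree also has a downward flip labelled $\lambda$, contradicting Lemma 3. This proves (a).

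The replacements in (a) never shorten a path. So a single flip is the only path between its ends. If one side of a polygon lies in a cell, then so does the whole polygon, since two consecutive edges determine its forest. By (a), every path from the bottom to the top of a cell therefore stays in the cell. This proves (b). $\square$

*Proof of Theorem 1.* It remains to show that (iii) implies (i). Lemmas 4 and 5(a), with Newman's lemma applied in both directions, show that $T^B_\mu$ is bounded.

For distinct upper covers $U,V$ of a tree $S$, let $t(U,V)$ be the top of the polygon which they span. We show, by downward induction on $S$, that
$$T\ge U,V\quad\text{implies}\quad T\ge t(U,V).\tag{1}$$

Fix $T$. For upper covers of $S$ lying below $T$, write $U\sim V$ if $U=V$ or $t(U,V)\le T$. We first check that $\sim$ is transitive. This step follows the idea of the cube condition in Garside theory [Deh].

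Let $U_1\sim U_2\sim U_3$ be distinct, and let $\mathcal C$ be the cell spanned by the three flips from $S$. Let $K$ consist of the trees which are at most $T$ and can be reached from $U_2$ by a path in $\mathcal C$. All of them are strictly above $S$. By induction, two edges of $K$ leaving a common tree span a polygon contained in $K$. So $K$ has a unique sink $Z$.

Both $t(U_1,U_2)$ and $t(U_2,U_3)$ lie in $K$. Hence $Z$ is above $U_1$ and $U_3$ in the lattice $\mathcal C$. Lemma 6 gives $t(U_1,U_3)\le Z\le T$, proving transitivity.

Now take two paths from $S$ to $T$, one through $U$ and one through $V$. By Lemma 7 they are connected by moves. If a move changes the second tree of the path from $U'$ to $U''$, then the path passes through $t(U',U'')$, so $U'\sim U''$. By transitivity $U\sim V$, which is (1).

Thus $t(U,V)$ is the join of $U$ and $V$, and [BEZ, Lemma 2.1] completes the proof. $\square$

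## EL-shellability and congruence uniformity

We first count the elements by their covers.

**Proposition 2.** *The number of elements of $T^B_\mu$ with exactly $k$ upper covers is $\binom nk\binom mk$. The same holds for lower covers.*

*Proof.* By Lemmas 5(a) and 6, cells correspond bijectively to pairs consisting of a tree and a set of its upper covers. If $T$ has $u(T)$ upper covers, then
$$\sum_Tq^{u(T)}=\sum_F(q-1)^{\dim\mathcal C(F)}.$$
The covering forests $F$ are the interior simplices of the triangulation in Proposition 1, and $\dim\mathcal C(F)$ is the codimension of $F$. The right side is therefore the $h$-polynomial of this triangulated ball. Every triangulation of $\Delta_n\times\Delta_m$ is unimodular and has $h$-polynomial $\sum_k\binom nk\binom mkq^k$; see [DRS, CPS]. The argument for lower covers is the same. $\square$

For $m=n$, these are the rank numbers of Reiner's noncrossing partitions of type $B_n$ [Rei]. When $n$ divides $m$, they are the Fuss–Narayana numbers of type $B_n$ [Arm].

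An element $x$ of a lattice is *left modular* if $(y\vee x)\wedge z=y\vee(x\wedge z)$ whenever $y\le z$. A lattice is *trim* [Th2] if it has a maximal chain of left modular elements whose length equals both the number of join irreducibles and the number of meet irreducibles.

Each edge of the Hasse diagram of a finite lattice generates a congruence. The lattice is *congruence uniform* if the edges below distinct join irreducibles generate distinct congruences, and dually. Such a lattice is semidistributive.

**Theorem 2.** *For admissible $\mu$, the lattice $T^B_\mu$ is EL-shellable and has a maximal chain of left modular elements of length $nm$. It is trim and congruence uniform.*

*Proof.* Lemma 7(a) says that our labelling is an EL-labelling. By Lemmas 4 and 5(b), it is *interpolating*: whenever $S\lessdot T\lessdot U$ has labels $\kappa>\lambda$, the increasing chain from $S$ to $U$ starts with $\lambda$, ends with $\kappa$, and increases strictly. McNamara and Thomas [MT] proved that the increasing maximal chain of an interpolating EL-labelling consists of left modular elements.

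Every arc occurs in some tree on this chain. Indeed, it occurs on some maximal chain. Replacing a short side by a long side loses no arc, because each arc of the middle tree of the short side belongs to the bottom or the top tree.

The increasing chain therefore has length at least $(n+1)(m+1)-(n+m+1)=nm$. By Proposition 2, there are exactly $nm$ join irreducibles and $nm$ meet irreducibles. No chain can be longer than this, so the length is $nm$ and the lattice is trim.

For congruence uniformity, define the *height* of a label as follows. A symbol has height $0$. An arc $(w,b)$ has height $b-w$ if it contains no cut, and $\ell+\bar w+\bar b$ otherwise. The lists in the proof of Lemma 4 show that each intermediate label on a long side is higher than both the first and the last label.

Any two upper covers of an element span a polygon, as do any two lower covers, and polygons are intervals. So we may apply [Re2, Theorem 9-6.5]. It says that if the congruence generated by an edge $e$ contracts an edge $e'$, then $e'$ is reached from $e$ by steps within polygons. Each step goes from a bottom or top edge either to the opposite top or bottom edge, or to an intermediate edge.

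A step of the first kind preserves the label, and one of the second kind increases its height. Hence edges which generate the same congruence have the same label.

If the upper end of an edge is not join irreducible, the edge is a top edge of a polygon, and there is a lower edge with the same label. So every label in use occurs on the edge below some join irreducible. At least $nm$ labels are in use, so the $nm$ join irreducibles have distinct labels. They therefore give distinct congruences. The dual argument applies to meet irreducibles. $\square$

## Homotopy types of intervals

The next proof uses crosscuts in the same way as Hersh's work on lattices arising from simple polytopes [Her].

**Theorem 3.** *Let $\mu$ be admissible and let $S<T$ in $T^B_\mu$. If $[S,T]$ is a cell of dimension $d$, the order complex of the open interval $(S,T)$ is homotopy equivalent to a sphere of dimension $d-2$. Otherwise it is contractible.*

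*Proof.* A set $\mathcal A$ of upper covers of $S$ spans a cell $\mathcal C_{\mathcal A}$. This cell is an interval with minimum $S$, and its atoms are exactly the elements of $\mathcal A$. So $\bigvee\mathcal A$ lies above no other upper cover of $S$.

Let $\mathcal A$ now be the set of atoms of $[S,T]$, and let $d=|\mathcal A|$. By the crosscut theorem [Bjö, Theorem 10.8], $(S,T)$ is homotopy equivalent to the complex of subsets of $\mathcal A$ whose join is not $T$. This complex contains every proper subset of $\mathcal A$. It is a $(d-2)$-sphere if $\bigvee\mathcal A=T$, and a simplex otherwise.

In the spherical case, the dual argument shows that $[S,T]$ has $d$ coatoms, with meet $S$. They span a $d$-dimensional cell with maximum $T$. This cell contains $S$ and $\mathcal A$, so it is $\mathcal C_{\mathcal A}$. Hence $[S,T]=\mathcal C_{\mathcal A}$.

Conversely, given a cell $\mathcal C_{\mathcal A}$ of positive dimension, apply this conclusion to $[S,\bigvee\mathcal A]$. It shows that the top of the cell is $\bigvee\mathcal A$, so the cell is spherical. $\square$

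In particular, the Möbius function is $(-1)^d$ on $d$-dimensional cells, and zero on all other intervals.

## Generalizing to type D

When $\mu$ has no zeros, a tree can be recorded as a centrally symmetric triangulation together with, at each vertex of the polygon, a multiset of edges starting there. We use data of this kind in type $D$, with a different order on them.

Take a punctured $n$-gon, with $n\ge3$ and vertices $1,\dots,n$. In this section an *arc* is one of the following:

* a pair $(j,k)$ with $j+2\le k\le j+n-1$, up to translation by $n$;
* one of two *radii* $j^+,j^-$ at a vertex $j$.

Two pairs cross if they have interleaving translates. A pair crosses the radii at the vertices strictly inside it. Two radii cross if they have different vertices and different signs. A *triangulation* is a maximal noncrossing set of arcs. Both $(j,k)$ and $j^\pm$ *start* at $j$. Their *rows* are the residues in $[1,n]$ of $k$ and of $j$, respectively.

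**Proposition 3 [Sch, IT, AIR].** *Set $S\le T$ if, whenever an arc of $S$ crosses an arc of $T$, the arc of $S$ has the larger row. This makes the triangulations into a lattice $T^D_n$, whose covering relations exchange a single arc. It is a Cambrian lattice of type $D_n$.*

To translate from these references, note that the rows are successive slices of the Auslander–Reiten quiver of the cluster category in the model of [Sch]. Taking row $n$ to be the shifted projectives, the stated condition is inclusion of torsion classes [AIR]. These form the Cambrian lattice [IT]. Its least element is row $n$ and its greatest element is row $1$.

For $1\le j<n$, let $Y_j$ be the following lattice of sets of arcs, which we call *slots*:
$$\{(j,n)\}<\dots<\{(j,j+2)\}<\emptyset<\{j^+\},\{j^-\}<\{j^+,j^-\}<\{(j,n+j-1)\}<\dots<\{(j,n+1)\}.$$
The slots contained in a triangulation $T$ form a sublattice $Y_j(T)$.

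Fix non-negative integers $a=(a_1,\dots,a_{n-1})$. An element of $T^D_a$ is a triangulation $T$ together with a multichain $y_{j,1}\le\dots\le y_{j,a_j}$ in $Y_j(T)$ for each $j$. We order these elements componentwise, so that $a=0$ gives $T^D_n$.

**Theorem 4.** *The poset $T^D_a$ is a lattice, and $T^D_n$ is a lattice quotient of it. With $m=n-1+\sum a_j$, it has*
$$\frac{2m+n}{n}\binom{n+m-1}{n-1}$$
*elements. This is the rational Catalan number of type $D_n$ with parameter $2m+1$.*

The proof rests on the following lemma. In drawing a triangulation, we forget the signs, and we draw two radii at one vertex as a radius inside a loop. This gives an ordinary triangulation of the punctured polygon.

**Lemma 8.** *Suppose that $S\le T\le U$, and that $y\le z$ with $y\in Y_j(S)$ and $z\in Y_j(U)$. Then $Y_j(T)$ meets $[y,z]$.*

*Proof.* Suppose not. Then $\emptyset\notin[y,z]$. Let $k$ and $l$ be the right ends of $y$ and $z$, counting $j+n$ for a set of radii. Thus $j+2\le l\le k\le j+n$. By Proposition 3, an arc of $T$ which crosses both $y$ and $z$ has its row congruent to a number in $[l,k]$. We exhibit one which does not.

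Let $p<l$ be largest such that $(j,p)$ is an arc of $T$ or a side of the polygon. Consider the third vertex of the triangle on the side of $(j,p)$ facing the puncture.

If it is $q$ with $p<q\le j+n$, then $q\ge l$ by the choice of $p$. Since $T$ contains no slot of $[y,z]$, we have $q>k$. So $(p,q)$ crosses $y$ and $z$.

If it is $v<j$, then $(v,p)$ crosses $y$ and $z$. When $(v,p)$ is a loop, we use instead one of the two radii at $p$.

If it is the puncture, then $T$ has radii of the same sign at $j$ and $p$. As $y\not\subseteq T$, the radius at $p$ crosses $y$ and $z$.

In each case the row is congruent to $p$ or $q$, a contradiction. $\square$

*Proof of Theorem 4.* The greatest triangulation contains the greatest slot of each $Y_j$, and dually. So $T^D_a$ is bounded.

Let $(S,y)$ and $(S',y')$ be given, and put $T=S\vee S'$. Let $(U,z)$ be any upper bound of the two elements. For each index $(j,s)$, Lemma 8 gives slots of $T$ in $[y_{j,s},z_{j,s}]$ and in $[y'_{j,s},z_{j,s}]$. Their join lies in $Y_j(T)$ and is at most $z_{j,s}$.

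Hence $Y_j(T)$ has a least element $x_{j,s}$ above $y_{j,s}$ and $y'_{j,s}$, and $x_{j,s}\le z_{j,s}$. These elements increase weakly with $s$ and do not depend on $(U,z)$. So $(T,x)$ is the join. Meets are obtained dually. The formulas show that forgetting the slots is a lattice homomorphism, and it is onto because $\emptyset\in Y_j(T)$ for all $T$.

For the count, let $d_j$ be the number of arcs starting at $j$ in a drawing, including radii and loops. The map to $d=(d_1,\dots,d_n)$ is a bijection from drawings to weak compositions of $n$. To see this, note that $(1,\dots,1)$ comes only from the drawing with $n$ radii. For any other $d$, choose $j$ cyclically with $d_j>0=d_{j+1}$. This forces the triangle $(j,j+1,j+2)$, which we cut off before applying induction, down to the punctured monogon.

The same induction applies to drawings with a single radius, if that radius is not counted. It puts them in bijection with weak compositions of $n-1$ into $n$ parts.

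Set $a_n=0$ and $\omega(d)=\prod_j\binom{d_j+a_j}{a_j}$. A drawing with several radii comes from two triangulations. For each of them every $Y_j(T)$ is a chain with $d_j+1$ elements, so the drawing contributes $2\omega(d)$ elements.

A drawing with a single radius, at $v$, comes from one triangulation. A multichain cannot use both $\{v^+\}$ and $\{v^-\}$. So this drawing contributes $2\omega(d)-\omega(d')$, where $d'$ is obtained by lowering $d_v$ by one. Therefore
$$|T^D_a|=2\sum_{|d|=n}\omega(d)-\sum_{|d'|=n-1}\omega(d')=2\binom{n+m}{n}-\binom{n+m-1}{n-1},$$
which is the stated number. $\square$
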